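\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\hw}{h\!\!w}
\newcommand{\sh}{\sqrt{\hbar}}

\begin{document}

\title{Broken rings in the Husimi--Wigner representation of eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum section of a state is its partial overlap with a coherent state. Computations have suggested that the sections of chaotic eigenstates have Wigner functions made of rings broken by dislocations, as if coherent states with arbitrary phases lay along the classical curve. We prove that the rings must break, for every eigenstate and any number of freedoms, wherever a classical quantity, the twist, differs from zero. Neither a random model nor ergodicity is assumed. On average over the sections, the coherence length along the curve is $\sh$ up to logarithms, correlations obey the square root bound of independent phases, and the overlap with the best fitting ring pattern decays as a power of $\hbar$. On the scale $\sh$, a section either contains a dislocation or reduces to an isolated squeezed coherent state. For the Nelson Hamiltonian, the surviving ring content is bounded by a multiple of the weight on a single periodic orbit.

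\medskip\noindent
{\bf Keywords:} Wigner function, Husimi function, quantum sections, dislocations, chaotic eigenstates.
\end{abstract}

\section{Introduction}

The phase space picture of an eigenstate has two layers: a classical distribution, which fixes the averages of smooth observables, and the interference fringes that are superposed on it. For one degree of freedom both are understood. The Wigner function of a Bohr-quantized state consists of rings inside the quantized curve, with phases given by the areas cut off by chords (Berry 1977). For chaotic systems with $L>1$ freedoms, the exact results on individual eigenstates mostly concern the first layer, as in Shnirelman's theorem and its descendants (reviewed by Nonnenmacher 2026).

The second layer is usually approached through statistical models. Random states describe the zeros of Husimi functions (Leboeuf \& Voros 1990, Nonnenmacher \& Voros 1998), their correlations (Schanz 2005) and the values of Wigner functions (Horvat \& Prosen 2003). Random wave behaviour has been derived for evolved Lagrangian states, through the rational independence of their phases (Ingremeau \& Rivera 2020), but these are not eigenstates. It is also known that matrix elements of Fourier integral operators vanish for most eigenstates if the underlying canonical relation is almost nowhere invariant under the flow (Zelditch 2013, see also Dyatlov \& Zworski 2013). That mechanism is the closest to the one used here, though it concerns fixed operators and allows exceptional states.

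Toscano {\it et al.} (2007) proposed to look at the fringes one plane at a time. Splitting the phase space variables as $x=(x_1,x')$, with $x_1=(p_1,q_1)$, they defined the {\it quantum section}
\be
|\phi_{X'}\rangle=\langle X'|\psi\rangle ,
\ee
where $|X'\rangle$ is a coherent state of the last $L-1$ freedoms. Its Wigner function is the {\it huwi function}, $\hw_{X'}(x_1)$. Their computations for the Nelson Hamiltonian showed rings inside the curve where the plane $x'=X'$ cuts the energy shell. The rings were interrupted by dislocations, except in very symmetric sections, and it was conjectured that the cause is a superposition of coherent states with arbitrary phases. Such conditional states have since been studied in many-body physics as projected ensembles (Mark {\it et al.} 2024), but we know of no derivation of the broken rings for actual eigenstates.

The aim of this paper is to supply one. The only dynamical quantity that enters is the {\it twist},
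\be
\Theta(x)=\sum_{a\,\in\, x_1}\ \sum_{b\,\in\, x'}\ \dot x_a\,\frac{\partial^2H}{\partial x_a\partial x_b}\,\dot x_b ,
\label{twist}
\ee
where $\dot x$ is the Hamiltonian velocity. It measures how fast the flow turns the section curves relative to each other. Because an eigenstate is stationary, this turning imprints a quadratic phase on neighbouring sections, so that few of them can have regular wave fronts.

The following section relates the fringes to an amplitude defined along the classical curve. In \S3 we introduce measures of its order and evaluate them for simple states. The transport equation for the amplitude is derived in \S4. It leads in \S5 to a precise form of the conjecture of arbitrary phases, (A), and to a square root law, (B), which fixes the coherence length up to logarithms. The overlap with arbitrary ring patterns is bounded in \S6, (C), and the dislocations themselves are treated in \S7, (D). Finally, \S8 applies these results to ergodic states and to all the eigenstates of the Nelson Hamiltonian.

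\section{Quantum sections and their fringes}

We write $e\wedge e'=e_p\cdot e'_q-e_q\cdot e'_p$ for the skew product and $\widehat T_X=\exp({\rm i}X\wedge\widehat x/\hbar)$ for the translations (Ozorio de Almeida 1998). The coherent states are $|X\rangle=\widehat T_X|0\rangle$, with unit mass and frequency, so that
\be
\widehat T_X\widehat T_Y=e^{{\rm i}X\wedge Y/2\hbar}\,\widehat T_{X+Y},\qquad
\langle X|Y\rangle=e^{-{\rm i}X\wedge Y/2\hbar-|X-Y|^2/4\hbar}.
\label{weyl}
\ee
The Hamiltonian $H(x)$ is real and smooth, each of its derivatives grows no faster than a fixed power of $|x|$, and $\widehat H$ is its Weyl quantization. Until \S8, we require of the state only that
\be
\|\psi\|=1,\qquad \|(\widehat H-E)\psi\|\le\hbar ,
\label{quasi}
\ee
with $E$ in a bounded interval and $\hbar$ small. This includes every eigenstate in that interval. Let
\be
f(X)=\langle X|\psi\rangle=\langle X_1|\phi_{X'}\rangle,\qquad \dd m=\frac{\dd X}{(2\pi\hbar)^L}.
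\ee
Then $|f|^2\dd m$ is the normalized Husimi distribution, in which each section is weighted by $\|\phi_{X'}\|^2$. When a plane is fixed we omit $X'$. Within that plane, the completeness of the coherent states and the Schwarz inequality give
\be
f(x)=\int\frac{\dd y}{2\pi\hbar}\,\langle x|y\rangle f(y),\qquad
|f(x)|^2\le\int\frac{\dd y}{\pi\hbar}\,e^{-|x-y|^2/4\hbar}\,|f(y)|^2 .
\label{repro}
\ee

The fringes can be read directly from $f$. Integrating the huwi function against the Weyl symbol of $|x-\xi/2\rangle\langle x+\xi/2|$ yields an identity familiar in signal analysis (Gr\"ochenig 2001):
\be
Z_\xi(x)\equiv 2\int\dd y\;\hw_{X'}(y)\,e^{-|y-x|^2/\hbar}\,e^{{\rm i}(y-x/2)\wedge\xi/\hbar}
=f(x+\xi/2)\,\overline{f(x-\xi/2)} .
\label{fringe}
\ee
Thus $Z_\xi(x)$, the complex amplitude near $x$ of the fringes parallel to the chord $\xi$, is the product of the amplitudes at the tips of the chord. Its phase singularities are {\it dislocations} in the sense of Nye \& Berry (1974).

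To follow $f$ along the classical curve, split the Hamiltonian velocity as
\be
w=(-\partial_qH,\partial_pH)=v+v',
\ee
where $v$ lies in the $x_1$-plane and $v'$ in the $x'$-space. Hence $w\wedge e=-\nabla H\cdot e$ for any vector $e$, and $\Theta=v\cdot(\nabla^2H)v'$. Let $\Phi_t$ be the flow of $w$ and $g_\sigma$ the flow of $v$. The latter is the motion under the restricted Hamiltonian $H(x_1,X')$, so its orbits are the section curves. Both flows preserve $H$ and $\dd m$, and $g_\sigma$ also preserves area in each plane. Removing the action phase, we define the {\it amplitude along the curve} through $X$:
\be
c_X(\sigma)=e^{-{\rm i}S(X,\sigma)/\hbar}f(g_\sigma X),\qquad
S(X,\sigma)=\frac12\int_0^\sigma g_sX\wedge v(g_sX)\,\dd s .
\label{amp}
\ee
A change of the starting point only contributes a constant phase,
\be
c_X(\sigma_0+\sigma)=e^{-{\rm i}S(X,\sigma_0)/\hbar}\,c_{g_{\sigma_0}X}(\sigma).
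\label{cocycle}
\ee
By (\ref{fringe}), the phase of $c_X$ at the tips of a chord tells how far the fringes are displaced from those of a regular ring pattern.

Throughout, $K$ is a compact set on which $\Theta\neq0$, which implies $v\ne0$. The sets $K_1\subset K_2$ are successive small compact neighbourhoods of $K$ with the same property. Both flows are used only for parameters so small that they remain in such a neighbourhood. Positive constants $C$, $c_0$, $\ell_0$, $t_0$ may depend on $H$, $K$ and other fixed data, but never on $\hbar$, on $\psi$, or on the lengths $\ell$ and $\Lambda$ introduced below.

\section{Product states and superpositions of coherent states}

Let $\tilde c_X$ be equal to $c_X$ on the arc $|\sigma|\le\Lambda/2$ and zero elsewhere. Its autocorrelation and its coherence length, defined as in optics (Mandel 1959), are
\be
A_X(\tau)=\frac1\Lambda\int\tilde c_X(\sigma+\tau)\,\overline{\tilde c_X(\sigma)}\,\dd\sigma,\qquad
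\lambda_X=\int_0^\Lambda\frac{|A_X(\tau)|^2}{A_X(0)^2}\,\dd\tau .
\ee
Note that $|A_X(\tau)|\le A_X(0)$ and $\int_KA_X(0)\,\dd m\le1$. The intensity of the strongest regular wave on the arc is
\be
\Omega_X=\sup_{\nu\in\mathbb R}\Big|\frac1\Lambda\int e^{-{\rm i}\nu\sigma}\tilde c_X(\sigma)\,\dd\sigma\Big|^2
\le\frac2\Lambda\int_0^\Lambda|A_X(\tau)|\,\dd\tau .
\label{vdc}
\ee
The inequality follows by expanding the square, as in the method of Weyl and van der Corput.

Consider first a separable system, $H=|x_1|^2/2+H'(x')$, for which $\Theta=0$. Every section of a product eigenstate, $|n\rangle\otimes|\psi'\rangle$, is proportional to the Fock state $|n\rangle$, whose rings are perfect. Here $f(g_\sigma X)=e^{{\rm i}n\sigma}f(X)$ and $S=\sigma|X_1|^2/2$, so that
\be
c_X(\sigma)=e^{{\rm i}\nu\sigma}c_X(0),\qquad \nu=n-|X_1|^2/2\hbar .
\label{product}
\ee
Consequently $|A_X(\tau)|=(1-\tau/\Lambda)A_X(0)$, $\lambda_X=\Lambda/3$ and $\Omega_X=A_X(0)$, however small $\hbar$ may be.

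The opposite extreme is a row of wave packets with independent uniform phases,
\be
c(\sigma)=\sum_je^{{\rm i}\theta_j}\,\zeta(\sigma/\sh-j),
\label{model}
\ee
where $\zeta$ is a bump supported in $(0,1)$. For $\sh\le\tau\le\Lambda/2$, the correlation is a sum of about $\Lambda/\sh$ uncorrelated terms of size $\sh/\Lambda$. Its root mean square is therefore of order $(\sh/\Lambda)^{1/2}$, and the coherence length is of order $\sh$. We shall find that eigenstates with twist obey the bounds suggested by (\ref{model}).

\section{Shearing of the sections}

We first recall how the eigenvalue equation acts on $f$. This is an elementary form of the known relation between quantum evolution and parallel transport of phases (see e.g. Charles \& Le Floch 2020). Differentiating (\ref{weyl}) in the direction $e$ gives
\be
D_ef(Y)\equiv e\cdot\nabla f(Y)-\frac{{\rm i}}{2\hbar}(Y\wedge e)f(Y)
=-\frac{{\rm i}}{\hbar}\langle0|(e\wedge\widehat x)\,\widehat T_Y^\dagger|\psi\rangle .
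\label{cov}
\ee
All the errors will be measured by the local norm
\be
N(Y)^2=\sum_{n}\frac{|\langle n|\widehat T_Y^\dagger|\psi\rangle|^2}{(1+|n|)^{L+1}}
+\frac{|\langle Y|\widehat H-E|\psi\rangle|^2}{\hbar^2},
\qquad \int N^2\dd m\le C ,
\label{norm}
\ee
where $|n\rangle$ runs over the $L$-mode Fock states. The bound follows from (\ref{quasi}), since the translates of any normalized state resolve the identity with the measure $\dd m$.

For $Y$ in a compact set, Taylor's formula gives
\be
\widehat T_Y^\dagger\widehat H\widehat T_Y|0\rangle=\big[H(Y)+\nabla H(Y)\cdot\widehat x\,\big]|0\rangle+\hbar|R_Y\rangle .
\ee
In the scaled variable $y=x/\sh$, each derivative of the symbol of the remainder is bounded by a fixed power of $1+|y|$, uniformly in $Y$ and $\hbar$. Such operators act continuously on the Schwartz space (Zworski 2012, ch.~4). Therefore the Fock coefficients of $|R_Y\rangle$ decay uniformly faster than any power, and $|\langle R_Y|\widehat T_Y^\dagger|\psi\rangle|\le CN(Y)$. The components of $\widehat x|0\rangle$ are first excited states multiplied by factors of order $\sh$. Taking the overlap with $\widehat T_Y^\dagger|\psi\rangle$ and using $w\wedge\widehat x=-\nabla H\cdot\widehat x$ in (\ref{cov}), we obtain
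\be
|D_ef|\le\frac{C|e|}{\sh}N,\qquad |H-E|\,|f|\le C\sh\,N,\qquad
\Big|D_wf+\frac{{\rm i}}{\hbar}(H-E)f\Big|\le CN .
\label{basic}
\ee
The second bound confines $f$, in the mean square, to within a distance of order $\sh$ from the energy shell. By (\ref{fringe}), the fringes then belong to chords of the section curve, which accounts for their resemblance to those of a quantized state.

Now let the starting point move, $X_t=\Phi_tX$, so that the arcs sweep out a surface, $Y(t,\sigma)=g_\sigma X_t$, on which $H$ is constant. Its tangent vectors are
\be
\partial_\sigma Y=v(Y),\qquad \partial_tY=w(Y)+\delta,\qquad
\delta=\sigma\big[(v'\cdot\nabla)v-(v\cdot\nabla)v'\big]+O(\sigma^2).
\ee
Indeed, $\delta$ vanishes at $\sigma=0$, where its $\sigma$-derivative is $(w\cdot\nabla)v-(v\cdot\nabla)w$. Vectors in the $x'$-space are skew orthogonal to $v$, so $v\wedge w=0$ and $v\wedge(v\cdot\nabla)v'=0$. Moreover, $(v'\cdot\nabla)v$ is the velocity in the $x_1$-plane generated by $v'\cdot\nabla H$, with $v'$ held fixed, so that $v\wedge(v'\cdot\nabla)v=\Theta$. The rate at which the arc sweeps symplectic area is therefore
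\be
\alpha(X_t,\sigma)\equiv\int_0^\sigma\partial_sY\wedge\partial_tY\,\dd s
=\tfrac12\,\Theta(X_t)\,\sigma^2+O(\sigma^3).
\label{area}
\ee
This is a smooth classical function, so the expansion may be differentiated.

An integration by parts in (\ref{amp}) gives
\be
\partial_tS(X_t,\sigma)=\tfrac12\,Y\wedge\partial_tY-\tfrac12\,X_t\wedge w(X_t)-\alpha(X_t,\sigma),
\ee
and hence
\be
\partial_tc_{X_t}(\sigma)=e^{-{\rm i}S/\hbar}\big(D_wf+D_\delta f\big)(Y)
+\frac{{\rm i}}{\hbar}\Big[\tfrac12X_t\wedge w(X_t)+\alpha(X_t,\sigma)\Big]c_{X_t}(\sigma).
\ee
Inserting (\ref{basic}), we arrive at the {\it shear equation},
\be
\partial_tc_{X_t}(\sigma)=\frac{{\rm i}}{\hbar}\big[\beta(X_t)+\alpha(X_t,\sigma)\big]c_{X_t}(\sigma)+r_{X_t}(\sigma),
\label{shear}
\ee
where $\beta=\frac12X\wedge w+E-H$ does not depend on $\sigma$, and
\be
|r_X(\sigma)|\le C\big(1+|\sigma|/\sh\big)\,N(g_\sigma X).
\label{rem}
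\ee
Two time scales are thus separated on an arc of length $\ell\gg\sh$. The quadratic phase becomes important after a time $\hbar/\ell^2$, whereas the remainder needs the much longer time $\sh/\ell$.

\section{Phase correlations}

Consider the amplitudes $z_j=c_X(\ell s_j)$ at several points of one curve, where $s_0,\dots,s_k$ are fixed real numbers. A combination of their phases with integer coefficients $n_j$ is tested by a function $G(z)$ such that $G(0)=0$ and
\be
G(e^{{\rm i}\theta_0}z_0,\dots,e^{{\rm i}\theta_k}z_k)=e^{{\rm i}\sum n_j\theta_j}G(z),\qquad
|G(z)-G(z')|\le C(|z|+|z'|)\,|z-z'| .
\ee
An example is $G=\min_j|z_j|^2\exp({\rm i}\sum n_j\arg z_j)$, which may be multiplied by any Lipschitz function of the ratios $|z_j|/|z|$.

\medskip\noindent
{\bf (A)} {\it Let $\sum n_j=0$ and $\sum n_js_j^2\ne0$, and let $\chi$ be a smooth function supported in $K$. For every state satisfying (\ref{quasi}) and for $\sh\le\ell\le\ell_0$,}
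\be
\Big|\int\chi(X)\,G\big(c_X(\ell s_0),\dots,c_X(\ell s_k)\big)\,\dd m\Big|\le C\,\frac{\sh}{\ell}.
\label{A}
\ee

To prove this, regard $G$ as a locally Lipschitz function of $X$. The phase $\beta$ cancels because $\sum n_j=0$, so (\ref{shear}) gives, almost everywhere,
\be
w\cdot\nabla G=\frac{{\rm i}}{\hbar}\,\alpha_*G+O\Big(|z|\sum_j|r_X(\ell s_j)|\Big),\qquad
\alpha_*=\sum_jn_j\,\alpha(X,\ell s_j).
\ee
By (\ref{area}), $\alpha_*=\frac12\ell^2\Theta\sum n_js_j^2+O(\ell^3)$. Hence $\chi/\alpha_*$ and its gradient are $O(\ell^{-2})$ if $\ell_0$ is small. Multiply by $\hbar\chi/\alpha_*$ and integrate. Since $w$ is divergence free, integration by parts shows that the left side is $O(\hbar/\ell^2)$. By (\ref{norm}), (\ref{rem}) and the Schwarz inequality, the remainder contributes $O(\hbar\ell^{-2}\cdot\ell/\sh)$. This proves (\ref{A}).

To interpret this, take $\chi\ge0$ and sample $X$ with the weight $\chi\min_j|z_j|^2\dd m$. Suppose that its total stays bounded away from zero, so that there is appreciable intensity at all the points together. Then Weyl's criterion shows that $\sum n_j\arg z_j$ becomes uniformly distributed as $\ell/\sh\to\infty$. If the numbers $s_j^2-s_0^2$, $j\ge1$, are rationally independent, all the relative phases become independent and uniform.

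The decisive combinations are those that also have $\sum n_js_j=0$, because the others can average out even for rings, through the variation of $\nu$ in (\ref{product}). For instance, the second difference of the phase at three equally spaced points is identically zero for the product state. According to (A), it is uniformly distributed in the presence of twist.

The result (A) is an average over sections, in which different curves could cancel each other. The next one excludes this, because the modulus is taken on each arc before averaging.

\medskip\noindent
{\bf (B)} {\it For every state satisfying (\ref{quasi}) and for $\sh\le\ell\le\Lambda\le\ell_0$,}
\be
\int_K\Big(\frac1\ell\int_\ell^{2\ell}|A_X(\tau)|^2\,\dd\tau\Big)^{1/2}\dd m\le C\Big(\frac{\sh}{\ell}\Big)^{1/2}.
\label{B}
\ee

For $\ell$ comparable to $\Lambda$, this is just the size found for the independent phases of (\ref{model}).

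We begin the proof by cutting the integral that defines $\Lambda A_X$ into at most $2\Lambda/\ell$ pieces of length $\ell$. By (\ref{cocycle}), each piece has the form
\be
A^\circ_X(\tau)=\int_{I_\tau}c_X(\sigma+\tau)\,\overline{c_X(\sigma)}\,\dd\sigma ,
\ee
after moving $X$ along its curve to a point of $K_1$. Here $I_\tau\subset[0,\ell]$ is an interval that does not depend on $X$. Write $\|\cdot\|_*$ for the root mean square over $\ell\le\tau\le2\ell$. By the triangle inequality and the invariance of $\dd m$ under $g_\sigma$, it suffices to show that
\be
\int_{K_1}\|A^\circ_X\|_*\,\dd m\le C\ell\,(\sh/\ell)^{1/2}.
\label{piece}
\ee
Choose $T=t_0\sh/\ell\le t_0$. The invariance of $\dd m$ under $\Phi_t$ and the Schwarz inequality give
\be
\int_{K_1}\|A^\circ_X\|_*\,\dd m\le\int_{K_2}\Big(\frac1T\int_0^T\|A^\circ_{X_t}\|_*^2\,\dd t\Big)^{1/2}\dd m .
\label{timeav}
\ee

For fixed $X\in K_2$, extract the fast phase in (\ref{shear}) by setting
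\be
c_{X_t}(\sigma)=\exp\Big[\frac{{\rm i}}{\hbar}\int_0^t\big(\beta(X_s)+\alpha(X_s,\sigma)\big)\dd s\Big]\,b_t(\sigma),
\ee
so that $|b_t|=|c_{X_t}|$ and $|\partial_tb_t|=|r_{X_t}|$. Let $P_{t,\tau}(\sigma)=b_t(\sigma+\tau)\overline{b_t(\sigma)}$ on $I_\tau$ and zero elsewhere. Then $A^\circ_{X_t}(\tau)=(\mathcal U_\tau P_{t,\tau})(t)$, where
\be
(\mathcal U_\tau P)(t)=\int_0^{\ell}e^{{\rm i}\tau\varphi(t,\sigma)/\hbar}P(\sigma)\,\dd\sigma,\qquad
\varphi=\int_0^t\frac{\alpha(X_s,\sigma+\tau)-\alpha(X_s,\sigma)}{\tau}\,\dd s .
\ee
The mixed derivative $\partial_t\partial_\sigma\varphi$ is an average of $\partial_\sigma^2\alpha=\Theta+O(\ell_0)$. For small $t_0$ and $\ell_0$, it therefore stays away from zero on $|t|\le2t_0$, and its $t$-derivatives are uniformly bounded. This yields the estimate of H\"ormander (1973),
\be
\int_0^{t_0}|\mathcal U_\tau P|^2\,\dd t\le\frac{C\hbar}{\tau}\int|P|^2\,\dd\sigma .
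\label{horm}
\ee
Indeed, insert a fixed smooth cutoff in $t$ and expand the square. Two integrations by parts in $t$ bound the resulting kernel by $C(1+\tau|\sigma-\sigma'|/\hbar)^{-2}$, whose integral over $\sigma'$ is at most $C\hbar/\tau$.

The dependence of $P_{t,\tau}$ on time is dealt with by writing, for $0\le t\le T$,
\be
|A^\circ_{X_t}(\tau)|\le|(\mathcal U_\tau P_{0,\tau})(t)|+\int_0^T|(\mathcal U_\tau\partial_sP_{s,\tau})(t)|\,\dd s .
\ee
With norms in $L^2[0,3\ell]$, we have
\be
\iint|P_{0,\tau}|^2\dd\sigma\dd\tau\le\|b_0\|^4,\qquad
\iint|\partial_sP_{s,\tau}|^2\dd\sigma\dd\tau\le4\|b_s\|^2\|\partial_sb_s\|^2 .
\ee
Minkowski's inequality and (\ref{horm}) then bound the integrand on the right of (\ref{timeav}) by
\be
\Big(\frac{C\hbar}{T\ell^2}\Big)^{1/2}\Big[\|b_0\|^2+2\int_0^T\|b_s\|\,\|\partial_sb_s\|\,\dd s\Big].
\ee
Finally, $\int_{K_2}\|b_s\|^2\dd m\le3\ell$, while $\int_{K_2}\|\partial_sb_s\|^2\dd m\le C\ell^3/\hbar$ by (\ref{rem}). So the integral of the bracket is at most $3\ell+CT\ell^2/\sh\le C\ell$. Since $\hbar/T\ell^2=\sh/t_0\ell$, this proves (\ref{piece}) and hence (B).

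Two consequences follow by summing (\ref{B}) over $\ell=2^j\sh\le\Lambda$ and using $|A_X(\tau)|\le A_X(0)$ for $\tau\le\sh$. First, (\ref{vdc}) gives
\be
\int_K\Omega_X\,\dd m\le C\big(\sh/\Lambda\big)^{1/2}.
\label{Omega}
\ee
Second, each $\ell$ contributes at most $C\hbar^{1/4}$ to the average of $A_X(0)\lambda_X^{1/2}$. This is the upper bound in
\be
c_0\,\bar\mu^{3/2}\,\hbar^{1/4}\le\int_KA_X(0)\,\lambda_X^{1/2}\,\dd m\le C\,\hbar^{1/4}\log(2\Lambda/\sh),
\label{length}
\ee
where $\bar\mu=\int_KA_X(0)\,\dd m$ is the weight carried by the arcs.

For the lower bound, note that $A_X(0)-{\rm Re}\,A_X(\tau)=\|\tilde c_X(\cdot+\tau)-\tilde c_X\|^2/2\Lambda$ and that $|\partial_\sigma c_X|=|D_vf|\le CN/\sh$. Allowing for the two ends of the arc, the integral of this difference over $K$ is at most $C\tau^2/\hbar+\tau/\Lambda$. Hence $\int_K|A_X(\tau)|\dd m\ge\bar\mu/2$ for $\tau$ up to a small multiple of $\bar\mu\sh$. The Schwarz inequality over this range of $\tau$ completes (\ref{length}).

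Thus, for every eigenstate with appreciable weight on these arcs, the coherence length is $\sh$ up to logarithms, and the power of $\hbar$ cannot be improved.

\section{Ring states}

So far the section has been compared with waves on its own classical curve. A regular pattern might conceivably be based on some other curve, or occupy only part of the plane. To cover these possibilities, we define a {\it ring state} as
\be
|\Gamma,a\rangle=(4\pi\hbar)^{-1/4}\int a(u)\,e^{{\rm i}S_\Gamma(u)/\hbar}\,|\Gamma(u)\rangle\,\dd u,\qquad
S_\Gamma=\frac12\int_0^u\Gamma\wedge\dot\Gamma\,\dd u' .
\label{ring}
\ee
Here $\Gamma$ is any plane curve with $|\dot\Gamma|=1$ and $|\ddot\Gamma|\le B$. The complex amplitude $a$ is supported in $[0,B]$, with $|a|,|\dot a|\le B$, and $B\ge1$ is an arbitrary fixed number.

This is the coherent state form of a WKB state (Paul \& Uribe 1993, Kenfack {\it et al.} 2004). A Bohr-quantized state is obtained by going more than once around a closed curve, with an amplitude that tapers at the ends; for Fock states the representation is exact. Both $\Gamma$ and $a$ may depend on $\hbar$ and be fitted separately to each section. The total {\it ring content} of $\psi$ is then
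\be
\mathcal R=\int\frac{\dd X'}{(2\pi\hbar)^{L-1}}\ \sup_{\Gamma,a}\,|\langle\Gamma,a|\phi_{X'}\rangle|^2 .
\ee
Each squared overlap is $2\pi\hbar$ times the integral of the huwi function against the Wigner function of the ring state. For the product states of \S3, with $n\hbar$ of order one and $B$ large enough, $\mathcal R\ge1$.

\medskip\noindent
{\bf (C)} {\it There is a constant $C_B$, depending only on $B$, such that for every $K$ and every state satisfying (\ref{quasi}),}
\be
\mathcal R\le C_B\int_{\mathbb R^{2L}\setminus K}|f|^2\,\dd m+C\,\hbar^{1/18}.
\label{C}
\ee

In the proof we fix a plane and find bounds that are independent of $\Gamma$ and $a$. Terms of size $O(\hbar^\infty)\|\phi_{X'}\|^2$ are dropped, since they integrate to $O(\hbar^\infty)$. We repeatedly use
\be
\int_{-2}^{B+2}e^{-|\Gamma(u)-y|^2/8\hbar}\,\dd u\le C_B\sh ,
\label{carleson}
\ee
which holds because $|\Gamma(u)-\Gamma(u')|\ge|u-u'|/2$ when $|u-u'|\le1/B$.

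Choose a smooth cutoff $0\le\chi\le1$, equal to one near $K$ and supported in the interior of $K_1$, and evaluate it along $\Gamma$. By the Schwarz inequality, (\ref{repro}) and (\ref{carleson}), the part of the overlap with amplitude $(1-\chi)a$ has a square bounded by $C_B\int|f|^2\dd y/\hbar$, taken over $(y,X')\notin K$. This gives the first term of (\ref{C}). From now on $a$ stands for $\chi a$.

We choose a length and an angle,
\be
\Lambda=\hbar^{7/18},\qquad \kappa=\hbar^{2/9},\qquad\text{so that}\qquad
\sh\ll\Lambda\ll\kappa,\quad \Lambda^2\kappa=\hbar .
\ee
Let $\eta$ be a smooth bump of unit integral, supported in $|u|\le\frac12\min_{K_1}|v|$. The overlap equals $(4\pi\hbar)^{-1/4}\int J(u)\,\dd u$, where
\be
J(u)=\frac1\Lambda\int\eta\Big(\frac{u'-u}{\Lambda}\Big)\,\overline{a(u')}\,e^{-{\rm i}S_\Gamma(u')/\hbar}f(\Gamma(u'))\,\dd u' .
\ee
This vanishes unless $u\in[-1,B+1]$ and $(\Gamma(u),X')\in K_1$. Such a point will be called {\it tangential} if the lines of $\dot\Gamma(u)$ and $v$ make an angle at most $\kappa$, and {\it transversal} otherwise.

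At a tangential point, reparametrize the curve as $\gamma(\sigma)=\Gamma(u\pm|v|\sigma)$, with $v$ evaluated at $\Gamma(u)$ and the sign chosen so that $|\dot\gamma(0)-v|\le C\kappa$. Only $|\sigma|\le\Lambda/2$ contributes to $J(u)$. For $|y-\gamma(0)|\le\Lambda$, the separation $d(\sigma)=g_\sigma y-\gamma(\sigma)$ satisfies
\be
|\dot d|\le C\kappa,\qquad |d(\sigma)-d(0)|\le C\Lambda\kappa\ll\sh .
\label{sep}
\ee
As $g_\sigma$ preserves area, we may take $g_\sigma y$ as the integration point in the first formula of (\ref{repro}). Apart from negligible Gaussian tails,
\be
e^{-{\rm i}S_\Gamma/\hbar}f(\gamma(\sigma))=\int_{|y-\gamma(0)|\le\Lambda}\frac{\dd y}{2\pi\hbar}\;
e^{-|d(\sigma)|^2/4\hbar}\,e^{{\rm i}\vartheta(\sigma)}\,c_y(\sigma),
\ee
where $\hbar\vartheta=S(y,\sigma)-S_\Gamma-\frac12\gamma\wedge g_\sigma y$. Differentiation gives
\be
\hbar\dot\vartheta=\tfrac12\,d\wedge\big(v(g_\sigma y)+\dot\gamma\big),\qquad\text{so that}\qquad
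|\ddot\vartheta|\le C\kappa/\hbar=C/\Lambda^2 .
\ee
Together with (\ref{sep}), this shows that the whole factor multiplying $c_y(\sigma)$ in $J(u)$, including $\eta\bar a$, has the form $e^{{\rm i}\dot\vartheta(0)\sigma}\zeta(\sigma)$. Here $\zeta$ is supported in $|\sigma|\le\Lambda/2$ and
\be
|\zeta|+\Lambda|\dot\zeta|\le Ce^{-|d(0)|^2/8\hbar}.
\ee
The Fourier transform of $\zeta$ has an $L^1$ norm with the same bound, by the Schwarz inequality with the weight $1+\Lambda^2\nu^2$. Hence the $\sigma$-integral is controlled by $\Omega_y^{1/2}$, and a further use of the Schwarz inequality in $y$ gives
\be
|J(u)|^2\le C\int_{(y,X')\in K_2}\frac{\dd y}{\hbar}\,e^{-|y-\Gamma(u)|^2/8\hbar}\,\Omega_y .
\ee
By (\ref{carleson}), the tangential points thus contribute at most $C\int\Omega_y\,\dd y/\hbar$ to the squared overlap. After integration over $X'$, (\ref{Omega}) for the set $K_2$ bounds this by $C(\sh/\Lambda)^{1/2}=C\hbar^{1/18}$.

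For the transversal points, let $\Delta(u)=H(\Gamma(u),X')-E$. At such a point $|\dot\Delta|\ge c_0\kappa$, whereas $|\ddot\Delta|\le C$ nearby. The union $\mathcal T$ of the windows of all transversal points is therefore covered by $O(1/\kappa)$ intervals, on each of which $|\dot\Delta|\ge c_0\kappa/2$. It follows that
\be
\int_{\mathcal T}\frac{\dd u}{1+\Delta^2/\hbar}\le\frac{C\sh}{\kappa^2}=C\hbar^{1/18}.
\ee
By the Schwarz inequality, the contribution of these points to the squared overlap is at most
\be
C\hbar^{1/18}\int_{\mathcal T}\Big(1+\frac{\Delta^2}{\hbar}\Big)|f(\Gamma(u))|^2\,\frac{\dd u}{\sh}
\le C\hbar^{1/18}\int_{(y,X')\in K_2}\Big(1+\frac{(H-E)^2}{\hbar}\Big)|f|^2\,\frac{\dd y}{\hbar}.
\ee
Here we used (\ref{repro}) and (\ref{carleson}), absorbing the factor $1+|y-\Gamma(u)|^2/\hbar$, which accounts for the variation of $H$, into the Gaussian. The integral over $X'$ is $O(\hbar^{1/18})$ by (\ref{basic}) and (\ref{norm}). This completes the proof of (C).

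\section{Dislocations}

There are two ways in which a section can fail to have rings. It can break up into isolated wave packets, like the cat states that Toscano {\it et al.} (2007) obtained from sections of quantized tori. Alternatively, it can stay extended and develop phase singularities. We now show that, locally, these are the only possibilities.

The zeros of $f$ in a plane are those of an entire function. By (\ref{fringe}), each of them produces an isolated zero of $Z_\xi(x)$, with nonzero winding number, for every chord $\xi$ whose other tip is not also a zero. So we look for zeros of $f$ close to the classical curve. The rings of a highly excited Fock state have none there.

Let $\hbar\to0$ along a sequence of states satisfying (\ref{quasi}), for which $\int_K|f|^2\dd m$ stays bounded away from zero. Draw $X\in K$ at random with probability proportional to $|f|^2\dd m$, and magnify its section:
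\be
F_X(y)=e^{-{\rm i}X\wedge y/2\sh}\;\frac{f(X+\sh\,y)}{f(X)},
\ee
with $y$ in the $x_1$-plane. This is $e^{-|y|^2/4}$ times an entire function of $y_q-{\rm i}y_p$, and $F_X(0)=1$. The construction is a phase space version of the local limits of eigenfunctions (Ingremeau 2021).

\medskip\noindent
{\bf (D)} {\it Along subsequences, $F_X$ converges in distribution, in the topology of uniform convergence on bounded sets. With probability one, any such limit $F$ either has a zero or is a Gaussian decaying in all directions. If, moreover,
\be
\int_K|f|^4\,\dd m\le C\hbar^{L-1/2},
\label{ipr}
\ee
then $F$ has a zero with probability one.}

\medskip
The additional hypothesis (\ref{ipr}) says that the second moment of the Husimi function is of the same order as for a state spread evenly over the layer of width $\sh$ around the shell.

For the proof, put $\epsilon=(H(X)-E)/\sh$. By (\ref{basic}) and (\ref{norm}), the expectations of $|F_X(y)|^2$ and of $(\epsilon+\nabla H\cdot y)^2|F_X(y)|^2$ are at most $C(1+\hbar|y|^4)$ for $\sh|y|\le1$. The mean value property and Montel's theorem then make the distributions of $(X,\epsilon,F_X)$ tight, which gives the convergent subsequences. By Fatou's lemma, any limit satisfies, almost surely,
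\be
\int\frac{1+(\epsilon+\nabla H\cdot y)^2}{(1+|y|)^{5/2}}\,|F(y)|^2\,\dd y<\infty .
\label{finite}
\ee
In particular, $|F|$ grows at most polynomially, again by the mean value property, and its entire factor has order at most two.

Suppose that $F$ has no zero. As in the theorem of Hudson (1974), Hadamard's factorization makes $\log F$ a quadratic polynomial. The quadratic part of $\log|F|$ cannot be positive in any direction. If it is negative definite, $F$ is a decaying Gaussian.

Otherwise, it vanishes along a direction $e$. The holomorphic quadratic term then has its largest real part along $e$, so it is real there, and polynomial growth forbids a real linear term. Thus $|F|$ is constant along lines parallel to $e$, and $F(se)=e^{{\rm i}\nu s}$ with $\nu$ real. The integral (\ref{finite}) diverges unless $\nabla H\cdot e=0$, so we may take $e=v$.

This remaining case is a regular wave along the curve. Since $S(X,\sigma)=\frac12X\wedge(g_\sigma X-X)+O(\sigma^3)$, the ratio $c_X(\sh s)/c_X(0)$ converges in distribution to $F(sv)$. Apply (\ref{Omega}) with $\Lambda=s_0\sh$. The expectation of $\Omega_X/|f(X)|^2$ is at most $Cs_0^{-1/2}$, whereas the limit of this ratio equals one in the present case. So this case has probability at most $Cs_0^{-1/2}$ for every $s_0\ge1$, which proves the alternative.

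Now assume (\ref{ipr}), and write $|f|^2\dd m=\rho\,\dd\tilde m$, with $\dd\tilde m=\hbar^{L-1/2}\dd m$. Then $\int_K\rho^2\dd\tilde m\le C$, and the layer $|\epsilon|\le M$ in $K_1$ has $\tilde m$-measure at most $CM$. By Chebyshev's inequality, the conditions
\be
|\epsilon|\le M,\qquad M^{-2}\le\rho\le M
\label{good}
\ee
hold except with probability $C/M$. Given $s_0>0$ and an integer $j$, let $\mathcal E$ be the set of points of $K$ satisfying (\ref{good}) for which $|c_X(\sh s)/c_X(0)|^2<M^{-3}$ throughout $s_0\le s\le js_0$. For these values of $s$, the flow $g_{s\sh}$ takes $\mathcal E$ into the region $\rho<M^{-2}$, hence out of $\mathcal E$. Its images at $s=0,s_0,\dots,js_0$ are therefore disjoint subsets of the layer, all of the same measure. So $\tilde m(\mathcal E)\le CM/j$, and $\mathcal E$ has probability at most $CM^2/j$.

We let $\hbar\to0$ and then $j\to\infty$. The probability that $\sup_{s\ge s_0}|F(sv)|^2<M^{-3}$ is found to be at most $C/M$. Letting $s_0\to\infty$ and then $M\to\infty$, we see that $F(sv)$ tends to zero with probability zero. The decaying Gaussians are excluded, and (D) is proved.

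The last part of (D) also counts dislocations. Zeros persist under locally uniform convergence, by Hurwitz's theorem. So, under (\ref{ipr}), there are fixed $R$ and $M$ such that, for small $\hbar$, at least half of the weight in $K$ has $|\epsilon|\le M$ and lies within $R\sh$ of a zero in its own plane. By (\ref{ipr}) and the Schwarz inequality, these points fill a phase space volume of at least $c_0\sh$. Each zero accounts for an area of at most $\pi R^2\hbar$. Hence the number $n(X')$ of zeros within $C\sh$ of the section curve in $K_1$ satisfies
\be
\int n(X')\,\dd X'\ge c_0\,\hbar^{-1/2}.
\label{count}
\ee

\section{Eigenstates of a chaotic system}

We now specialize to exact eigenstates of $H=p^2/2+U(q)$, where $U$ is a polynomial that tends to infinity with $|q|$. The twist is
\be
\Theta=p_1\sum_{j\ge2}p_j\,\frac{\partial^2U}{\partial q_1\partial q_j}.
\label{twistU}
\ee
Let $\hbar\to0$ and $E\to E_0$. After passing to a subsequence, the Husimi distributions converge to a probability measure $\mu$, which is supported on the shell $H=E_0$ and is invariant under the flow (Zworski 2012, ch.~5). Letting $K$ exhaust the region $\Theta\ne0$ in (\ref{C}) gives
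\be
\limsup_{\hbar\to0}\mathcal R\le C_B\,\mu\{\Theta=0\}.
\label{limit}
\ee

Unless $U$ separates as $U_1(q_1)+U'(q')$, the zeros of (\ref{twistU}) have zero Liouville measure. So $\mathcal R\to0$ for every ergodic sequence of eigenstates of a nonseparable potential.

The invariance of $\mu$ allows us to go beyond ergodic states. Along a trajectory, $\Theta$ is an analytic function of time, so it either has isolated zeros or vanishes identically. Averaging the indicator of $\{\Theta=0\}$ over a finite time shows that only trajectories of the second kind contribute to (\ref{limit}).

For the Nelson potential,
\be
U=0.05\,q_1^2+(q_2-q_1^2/2)^2,\qquad \Theta=-2\,q_1p_1p_2 ,
\ee
whichever of the two freedoms is sectioned. If $\Theta$ vanishes along a whole trajectory, then, by analyticity, so does one of its three factors. If $p_2\equiv0$, then $q_2$ is constant and equal to $q_1^2/2$, so that $p_1\equiv0$. If $p_1\equiv0$ and $q_1\neq0$, the condition $\partial U/\partial q_1=0$ fixes $q_2=q_1^2/2+0.05$. But then $q_2$ is constant while $\dot p_2=-0.1$, which is impossible. In every case, therefore, $q_1\equiv p_1\equiv0$. This invariant plane meets each shell with $E_0>0$ in a single orbit, the {\it vertical} periodic orbit. We conclude that, {\it for every sequence of Nelson eigenstates with limit measure $\mu$,}
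\be
\limsup_{\hbar\to0}\mathcal R\le C_B\;\mu(\text{vertical orbit}).
\label{nelson}
\ee

This holds at all positive energies, with no assumption on the division of the shell into regular and chaotic motion. It is consistent with the computations of Toscano {\it et al.} (2007), who fixed $(q_1,p_1)=(Q',P')$ and found concentric rings around the invariant plane. The twist vanishes identically on the sections with $Q'=0$ or $P'=0$. On any other section it vanishes only at the two turning points, $p_2=0$, of the classical ellipse.

\section{Discussion}

The breaking of the rings follows from stationarity and coupling alone. The flow carries an arc of one section into the neighbourhood of another, and the two amplitudes differ by the symplectic area swept in between. If there is twist, this area is quadratic in the distance along the arc. A regular wave in one plane then forces its neighbours to be irregular, to the extent given by the square root law (\ref{B}). The product states show that the hypothesis of twist cannot be dropped.

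It follows that the mere loss of rings is not a signature of chaos, since coupled integrable systems obey the same bounds. What distinguishes different kinds of state is the alternative in (D): isolated wave packets on one side, and extended fringes with dislocations on the other.

The limits of these results should be kept in mind. They are averages over the section planes, and say nothing about one prescribed plane. The statement (A) does not cover combinations of phases with $\sum n_js_j^2=0$, nor does it determine the distribution of the moduli, so it falls short of Gaussian statistics. We have no reason to think that the exponent in (C) is optimal. The results (A)--(C), (\ref{nelson}) and the alternative in (D) need no hypothesis on how the eigenstate is distributed on the scale $\sh$. The count (\ref{count}) does rest on (\ref{ipr}), which is expected for ergodic states but has not been proved here. Establishing that single moment bound for a chaotic system would show that its sections always fall on the side of the dislocations.

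\end{document}
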